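\documentclass[11pt,a4paper]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}
\def\hf{\mathcal{F}}
\def\hg{\mathcal{G}}
\def\hh{\mathcal{H}}
\def\hb{\mathcal{B}}
\def\hn{\mathcal{N}}

\begin{document}
\title{\bf\Large On the number of large degrees in intersecting hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\hf\subset\binom{[n]}{k}$ be an intersecting $k$-graph with degrees $d_1\geq\ldots\geq d_n$. Frankl and Wang proved that $d_{2k+1}\leq\binom{n-2}{k-2}$ for $n\geq 6k-9$. Huang and Rao extended this to all $n>2k$, and for large $k$ and $n>12k$ they obtained $d_{k+2}\leq\binom{n-2}{k-2}$. We show that for large $k$ the last inequality holds for all $n\geq 2k+2$. Both the index and the range are best possible: for $n=2k+1$ the maximum number of degrees exceeding $\binom{n-2}{k-2}$ is $k+\Theta(k/\log k)$. For every $k\geq3$ we also prove $d_{\lfloor 3k/2\rfloor+2}\leq\binom{n-2}{k-2}$ for $n>2k$, and we determine the maximum of $d_{\ell+1}$ for all $3\leq \ell\leq k+1$ and $n\geq 7k-11$. These results answer two questions of Huang and Rao.
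\end{abstract}

\section{Introduction}

Write $[n]=\{1,\ldots,n\}$, $[a,b]=\{a,\ldots,b\}$, and $\binom{X}{k}$ for the set of $k$-element subsets of $X$. A $k$-graph $\hf\subset\binom{[n]}{k}$ is {\it intersecting} if no two of its members are disjoint. Throughout the paper $k\geq 3$, $n>2k$, and $\log$ is the natural logarithm. For a vertex $i$ put
\[
\hf(i)=\{F\setminus\{i\}\colon i\in F\in\hf\},\qquad \hf(\bar i)=\{F\in\hf\colon i\notin F\}.
\]
The families $\hf(i,j)$, $\hf(i,\bar j)$ and $\hf(\bar i,\bar j)$ are obtained by applying two such operations in succession. The {\it degree} of $i$ is $|\hf(i)|$, and $d_1(\hf)\geq\ldots\geq d_n(\hf)$ is the list of all degrees.

We start from the fundamental result of the subject.

\vspace{6pt}
{\noindent\bf Erd\H{o}s--Ko--Rado Theorem (\cite{ekr}).} An intersecting $k$-graph on $N\geq 2k$ vertices has at most $\binom{N-1}{k-1}$ members.
\vspace{6pt}

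Equality holds for the full star $\{F\in\binom{[n]}{k}\colon 1\in F\}$, in which every vertex but one has degree $\binom{n-2}{k-2}$. This suggests the following notion.

\begin{defn}
A vertex $i$ is {\it heavy} in $\hf\subset\binom{[n]}{k}$ if $|\hf(i)|>\binom{n-2}{k-2}$.
\end{defn}

Huang and Zhao \cite{HZ} proved that an intersecting family always has a vertex that is not heavy. Frankl and Wang discovered that the number of heavy vertices is bounded in terms of $k$ alone.

\begin{thm}[\cite{FW}]\label{thm-fw}
If $\hf\subset\binom{[n]}{k}$ is intersecting and $n\geq 6k-9$, then $d_{2k+1}(\hf)\leq\binom{n-2}{k-2}$.
\end{thm}

They also showed $d_{k+2}(\hf)\leq\binom{n-2}{k-2}$ for $n\geq 3k^2$. To our knowledge, the strongest results so far are those of Huang and Rao.

\begin{thm}[\cite{HR}]\label{thm-hr}
Let $\hf\subset\binom{[n]}{k}$ be intersecting.
\begin{itemize}
\item[(i)] If $n>2k$, then $d_{2k+1}(\hf)\leq\binom{n-2}{k-2}$.
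\item[(ii)] If $k$ is sufficiently large and $n>12k$, then $d_{k+2}(\hf)\leq\binom{n-2}{k-2}$.
\end{itemize}
\end{thm}

\begin{example}\label{ex-h}
For $2\leq\ell\leq k$ the family
\[
\hh_\ell=\left\{F\in\binom{[n]}{k}\colon 1\in F,\ F\cap[2,\ell+1]\neq\emptyset\right\}\cup\left\{F\in\binom{[n]}{k}\colon [2,\ell+1]\subset F\right\}
\]
is intersecting and $d_{\ell+1}(\hh_\ell)=\binom{n-2}{k-2}+\binom{n-\ell-1}{k-\ell}$ (see \cite{FW}). In particular the Hilton--Milner family $\hh_k$ has $k+1$ heavy vertices, so the index $k+2$ cannot be lowered.
\end{example}

Huang and Rao \cite[Question 5.1]{HR} asked whether $d_{k+2}(\hf)\leq\binom{n-2}{k-2}$ holds as soon as $n\geq 2k+M$, for some constant $M$. Our main result gives the exact range for large $k$.

\begin{thm}\label{thm-main-1}
There is a constant $k_0$ such that for $k\geq k_0$ and $n\geq 2k+2$, every intersecting family $\hf\subset\binom{[n]}{k}$ satisfies
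\[
d_{k+2}(\hf)\leq\binom{n-2}{k-2}.
\]
\end{thm}

Some condition on $k$ is needed, since the inequality can fail for $(n,k)=(10,4)$, see \cite{HR}. In the one remaining case $n=2k+1$ the answer is different. Let $H(k)$ be the maximum number of heavy vertices in an intersecting $k$-graph on $2k+1$ vertices.

\begin{thm}\label{thm-main-2}
There are constants $c_1,c_2>0$ such that for all sufficiently large $k$,
\[
k+\frac{c_1k}{\log k}\leq H(k)\leq k+\frac{c_2k}{\log k}.
\]
\end{thm}

The next two results hold for every $k\geq 3$. The first one lowers the index in Theorems \ref{thm-fw} and \ref{thm-hr}(i) in the whole range.

\begin{thm}\label{thm-main-3}
If $\hf\subset\binom{[n]}{k}$ is intersecting and $n>2k$, then
\[
d_{\lfloor 3k/2\rfloor+2}(\hf)\leq\binom{n-2}{k-2}.
\]
\end{thm}

This index is optimal for $k=3$ and $k=4$. Indeed, for $n=7$ the family $\binom{[5]}{3}$ has $d_5=6>5$. For $n=9$ the $4$-sets containing a line of a Fano plane on $[7]$ form an intersecting family with $d_7=22>21$.

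\begin{thm}\label{thm-main-4}
If $\hf\subset\binom{[n]}{k}$ is intersecting, $n\geq 7k-11$ and $3\leq\ell\leq k+1$, then
\begin{align}\label{ineq-ell}
d_{\ell+1}(\hf)\leq\binom{n-2}{k-2}+\binom{n-\ell-1}{k-\ell},
\end{align}
where the last term is $0$ for $\ell=k+1$.
\end{thm}

Equality is attained by $\hh_\ell$ and, for $\ell=k+1$, by the full star. Frankl and Wang \cite{FW} proved \eqref{ineq-ell} for $\ell=3$, $n\geq 6k$ and for $4\leq \ell\leq k$, $n>2\ell^2k$. They also showed that it fails for $\ell=4$, $n<4k-4$. Huang and Rao \cite{HR} proved it for large $k$, $\ell\geq\varepsilon k$ and $n>C_\varepsilon k$, and they asked for a linear range valid for all $\ell$. Theorem \ref{thm-main-4} provides one. Using it for $k<k_0$ and Theorem \ref{thm-main-1} for $k\geq k_0$, we also settle their first question, with $M=5k_0$.

\begin{cor}
There is an absolute constant $M$ such that $d_{k+2}(\hf)\leq\binom{n-2}{k-2}$ for all $k\geq 3$, all $n\geq 2k+M$ and all intersecting families $\hf\subset\binom{[n]}{k}$.
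\end{cor}

\section{Preliminaries and the proof of Theorem \ref{thm-main-3}}

We use the Kruskal--Katona Theorem in the form due to Lov\'asz.

\vspace{6pt}
{\noindent\bf Kruskal--Katona Theorem (\cite{Kruskal,Katona,Lovasz}).} Let $\hg$ consist of $\binom{x}{r}$ sets of size $r$, where $x\geq r$ is real, and let $1\leq a\leq r$. Then at least $\binom{x}{a}$ sets of size $a$ are contained in members of $\hg$.
\vspace{6pt}

The following consequence is standard (cf. \cite{FWdiv,KZ}).

\begin{lem}\label{lem-kk}
Let $a,b\geq1$, $|X|=N\geq a+b$ and $0\leq j\leq b$. Let $\hb\subset\binom{X}{b}$ and let $\hn$ consist of the $a$-subsets of $X$ that are disjoint from some member of $\hb$. If $|\hb|\leq\binom{N-j}{b-j}$ or $|\hn|\leq\binom{N-j}{a}$, then
\[
|\hn|\geq\frac{\binom{N-j}{a}}{\binom{N-j}{b-j}}|\hb|.
\]
\end{lem}

\begin{proof}
We may assume $|\hb|=\binom{x}{N-b}$ with $x\geq N-b$. The Kruskal--Katona Theorem for the complements of the members of $\hb$ gives $|\hn|\geq\binom{x}{a}$. Hence either hypothesis implies $x\leq N-j$. It remains to observe that $\binom{x}{a}/\binom{x}{N-b}$ is non-increasing for $x\geq N-b$.
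\end{proof}

For $i<j$ the {\it shift} $S_{ij}$ replaces each $F\in\hf$ with $j\in F$, $i\notin F$ by $(F\setminus\{j\})\cup\{i\}$, unless this set is already in $\hf$. It keeps $\hf$ intersecting \cite{ekr}, and the only degree it can decrease is that of $j$. Call $\hf$ {\it $(i,j)$-stable} if $S_{ij}(\hf)=\hf$. In that case $|\hf(i)|\geq|\hf(j)|$, and $\hf(\bar x)$ is $(i,j)$-stable for every $x\neq i,j$. Given any set of pairs $i<j$, finitely many shifts along these pairs make $\hf$ stable for all of them.

The next lemma reduces our problems to the smallest value of $n$. The idea of combining partial shifting with upper shadows is due to Huang and Rao \cite{HR}.

\begin{lem}\label{lem-mono}
Let $n\geq 2k+2$ and $m<n$. If some intersecting $k$-graph on $n$ vertices has at least $m$ heavy vertices, then so does some intersecting $k$-graph on $n-1$ vertices.
\end{lem}

\begin{proof}
Let $1,\ldots,m$ be heavy in $\hf$. We may assume that $\hf$ is $(x,n)$-stable for all $x<n$. We show that each $i\in[m]$ is heavy in $\hf(\bar n)$, that is, $|\hf(i,\bar n)|>\binom{n-3}{k-2}$.

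If $|\hf(i,n)|\leq\binom{n-3}{k-3}$, this follows from $|\hf(i)|>\binom{n-2}{k-2}$. Otherwise set $X=[n-1]\setminus\{i\}$. The complements in $X$ of the members of $\hf(i,n)$ are more than $\binom{n-3}{n-k}$ sets of size $n-k$. By the Kruskal--Katona Theorem, more than $\binom{n-3}{n-k-1}=\binom{n-3}{k-2}$ sets in $\binom{X}{k-1}$ contain a member of $\hf(i,n)$. By stability all of them belong to $\hf(i,\bar n)$.
\end{proof}

For an intersecting family $\hf\subset\binom{[n]}{k}$ we measure the slack in the Erd\H{o}s--Ko--Rado Theorem, both for $\hf$ and for the families $\hf(\bar i)$. Define
\[
c=\binom{n-2}{k-1},\qquad \theta=\frac{1}{c}\left(\binom{n-1}{k-1}-|\hf|\right),\qquad z_i=1-\frac{|\hf(\bar i)|}{c},\qquad Z=\sum_{i\in[n]}z_i.
\]
Then $\theta\geq0$ and $0\leq z_i\leq1$. From $|\hf(i)|=|\hf|-|\hf(\bar i)|$ and $\sum_i|\hf(\bar i)|=(n-k)|\hf|$ we get
\begin{align}\label{eq-basic}
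|\hf(i)|=\binom{n-2}{k-2}+c(z_i-\theta),\qquad Z=n-\frac{(n-k)|\hf|}{c}=1+(n-k)\theta.
\end{align}
Thus $i$ is heavy if and only if $z_i>\theta$. Moreover, for every $L\subset[n]$,
\begin{align}\label{eq-Y}
Y(L):=\sum_{i\in L}(z_i-\theta)=1-(|L|-n+k)\theta-\sum_{r\notin L}z_r.
\end{align}

We need some facts on the Johnson scheme (see \cite[Chapter 6]{GM}). Inner products and norms of real functions on $\binom{[n]}{k}$ are taken with respect to the uniform probability measure, and $\|\cdot\|=\|\cdot\|_2$. The space of these functions is an orthogonal sum $U_0\oplus\ldots\oplus U_k$. Here $U_0$ consists of the constants and $U_1=\{\sum a_i\chi_i\colon\sum a_i=0\}$, where $\chi_i(F)$ is the indicator of $i\in F$. On $U_d$ the adjacency operator of the Kneser graph (disjoint sets are adjacent) has eigenvalue $(-1)^d\binom{n-k-d}{k-d}$. The Laplacian of the Johnson graph (sets with $k-1$ common elements are adjacent) has eigenvalue $d(n+1-d)$ there.

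Let $f$ be the indicator function of $\hf$, let $\alpha=|\hf|/\binom nk$, and let $W$ be the squared norm of the projection of $f$ on $U_1$. Put $\beta=c/\binom{n}{k}=\frac{k(n-k)}{n(n-1)}$. If $\sum a_i=0$, then $\|\sum a_i\chi_i\|^2=\beta\sum a_i^2$ and, by \eqref{eq-basic}, $\langle f,\sum a_i\chi_i\rangle=\beta\sum a_iz_i$. Hence the projection has coefficients $a_i=z_i-Z/n$, and
\begin{align}\label{eq-W}
\beta\sum_{i\in[n]}\left(z_i-\frac Zn\right)^2=W\leq\alpha-\alpha^2.
\end{align}
For $n=2k+1$ we have
\begin{align}\label{eq-odd}
\beta=\frac{k+1}{2n},\qquad \alpha=\frac{n-Z}{2n},\qquad Z=1+(k+1)\theta.
\end{align}

The following is the eigenvalue estimate of Huang and Zhao \cite{HZ}, expressed through the $z_i$.

\begin{lem}\label{lem-spec}
Let $n=2k+1$ and let $\hf\subset\binom{[n]}{k}$ be intersecting. Then
\begin{align}\label{ineq-spec}
2\sum_{i\in[n]}z_i^2\geq 3-Z+\frac{3(Z^2-1)}{n+1}.
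\end{align}
Consequently, some vertex $u$ satisfies $1-z_u\leq\frac32(Z-1)$.
\end{lem}

\begin{proof}
The Kneser graph has eigenvalue $k+1$ on $U_0$ and $-k$ on $U_1$, and all its other eigenvalues are at least $-(k-2)$. Since $\hf$ is an independent set in this graph,
\[
0\geq(k+1)\alpha^2-kW-(k-2)(\alpha-\alpha^2-W),
\]
that is, $2W\geq\alpha((2k-1)\alpha-k+2)$. Let $Q=\sum z_i^2$. By \eqref{eq-W} and \eqref{eq-odd} this reads
\[
\frac{(n+1)(nQ-Z^2)}{2n^2}\geq\frac{(n-Z)(3n-(n-2)Z)}{4n^2}.
\]
It simplifies to $2(n+1)Q\geq 3n-(n+1)Z+3Z^2$, which is \eqref{ineq-spec}. Finally let $z_u$ be the largest $z_i$. As $Z\geq1$, we obtain $z_u\geq\frac QZ\geq\frac{3-Z}{2Z}\geq1-\frac32(Z-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main-3}]
Since $\lfloor 3k/2\rfloor+2\leq 2k+1$, Lemma \ref{lem-mono} allows us to assume $n=2k+1$. Let $L$ be the set of heavy vertices and suppose that $|L|=k+1+h$ with $h\geq\frac{k+1}{2}$. By \eqref{eq-Y},
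\[
0<Y(L)\leq 1-h\theta.
\]
For $i\in L$ we have $z_i-\theta<Y(L)$, whence $z_i<1$. Therefore
\[
\sum_{i\in[n]}z_i^2\leq\theta Z+\sum_{i\in L}z_i(z_i-\theta)<\theta Z+Y(L)\leq\theta+(k+1)\theta^2+1-h\theta.
\]
On the other hand, substituting $Z=1+(k+1)\theta$ in \eqref{ineq-spec} yields
\[
2\sum_{i\in[n]}z_i^2\geq 2-(k-2)\theta+\frac32(k+1)\theta^2.
\]
Together these give $\theta\left(k-2h+\frac{k+1}{2}\theta\right)>0$. This is impossible, because $\theta\geq0$, $k-2h\leq-1$ and $\frac{k+1}{2}\theta\leq h\theta<1$.
\end{proof}

\section{Large families on $2k+1$ vertices}

In this section $n=2k+1$ and $\hf\subset\binom{[n]}{k}$ is intersecting. We know that $Z\geq1$. Our aim is to show that if $Z$ is not too big, then the large $z_i$ alone contribute almost $1$ to this sum. The reason is that $z_i$ bounds the influence of the vertex $i$.

\begin{lem}\label{lem-swap}
For $i\neq j$ we have $|\hf(i,\bar j)\,\triangle\,\hf(\bar i,j)|\leq c(z_i+z_j)$.
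\end{lem}

\begin{proof}
The family $\hf(\bar i)\cup\{E\cup\{j\}\colon E\in\hf(i,\bar j)\}$ is an intersecting $k$-graph on $[n]\setminus\{i\}$. Its size is $|\hf(\bar i)|+|\hf(i,\bar j)\setminus\hf(\bar i,j)|$, and this is at most $c$ by the Erd\H{o}s--Ko--Rado Theorem. Hence $|\hf(i,\bar j)\setminus\hf(\bar i,j)|\leq cz_i$. Exchange $i$ and $j$ and add the two inequalities.
\end{proof}

Let $F^{ij}$ be the image of $F$ under the transposition of $i$ and $j$. For functions $g$ on $\binom{[n]}{k}$ define
\[
\nabla_{ij}g(F)=g(F)-g(F^{ij}),\qquad \Lambda=\frac1n\sum_{i<j}\nabla_{ij},\qquad P_t=e^{-t\Lambda}.
\]
The operator $n\Lambda$ is the Laplacian of the Johnson graph. So $P_t$ commutes with every $\nabla_{ij}$, and all eigenvalues of $\Lambda$ on $U_1\oplus\ldots\oplus U_k$ are at least $1$. In particular,
\begin{align}\label{ineq-gap}
\|P_tg\|\leq e^{-t}\|g\|\quad\mbox{ if $g$ has mean zero and } t\geq0.
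\end{align}
We also use the hypercontractive form of the logarithmic Sobolev inequality of Lee and Yau, specialized to $n=2k+1$.

\vspace{6pt}
{\noindent\bf Lee--Yau Theorem (\cite{LY}, see also \cite{OW,Filmus}).} There is an absolute constant $\rho>0$ such that for all $k$, all real functions $g$ on $\binom{[2k+1]}{k}$ and all $t\geq0$,
\begin{align}\label{ineq-ly}
\|P_tg\|_2\leq\|g\|_{1+e^{-\rho t}}.
\end{align}

The next proposition belongs to the circle of results of Kahn, Kalai and Linial \cite{KKL} and Talagrand \cite{Tal}; see O'Donnell and Wimmer \cite{OW} for $k$-graphs. We follow the semigroup argument of Cordero-Erausquin and Ledoux \cite{CL}. For our purposes it is essential that no constant factor is lost on the large $z_i$.

\begin{prop}\label{prop-key}
There is an absolute constant $C_0>0$ such that the following holds for sufficiently large $k$. If $Z\leq\log k$ and $J=\{i\colon z_i\geq k^{-1/4}\}$, then
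\[
1-\sum_{i\in J}z_i\leq\frac{C_0(Z-1)}{\log k}+k^{-1/2}.
\]
\end{prop}

\begin{proof}
For every $g$ we have $\langle g,\Lambda g\rangle=\frac1{2n}\sum_{i<j}\|\nabla_{ij}g\|^2$. Integrating $-\frac{d}{dt}\|P_tf\|^2=2\langle P_tf,\Lambda P_tf\rangle$, we obtain
\begin{align}\label{eq-var}
\alpha-\alpha^2=\frac1n\sum_{i<j}I_{ij},\quad\mbox{ where } I_{ij}=\int_0^\infty\|P_t\nabla_{ij}f\|^2\,dt.
\end{align}
Fix $i<j$ and set $g=\nabla_{ij}f$, $\tau=\|g\|^2$. The function $g$ has mean zero and values in $\{0,\pm1\}$. By Lemma \ref{lem-swap}, $\tau\leq2\beta(z_i+z_j)$. Thus \eqref{ineq-gap} gives
\begin{align}\label{ineq-I1}
I_{ij}\leq\tau/2\leq\beta(z_i+z_j).
\end{align}

Now let $i,j\notin J$ and $\tau>0$. Then $\tau\leq2k^{-1/4}\leq k^{-1/5}$. Put $\kappa=\tanh(\rho/2)$. By \eqref{ineq-ly} and the concavity of $\tanh$ on $[0,\infty)$,
\[
\|P_tg\|^2\leq\tau^{2/(1+e^{-\rho t})}=\tau^{1+\tanh(\rho t/2)}\leq\tau^{1+\kappa t}\quad\mbox{ for }0\leq t\leq1.
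\]
Applying \eqref{ineq-gap} to $P_1g$ we get $\|P_tg\|^2\leq e^{-2(t-1)}\tau^{1+\kappa}$ for $t\geq1$. Hence, with $\varepsilon=20/(\kappa\log k)$,
\begin{align}\label{ineq-I2}
I_{ij}\leq\frac{\tau}{\kappa\log(1/\tau)}+\frac{\tau^{1+\kappa}}{2}\leq\frac{2\tau}{\kappa\log(1/\tau)}\leq\varepsilon\beta(z_i+z_j).
\end{align}
The resulting bound on $I_{ij}$ is trivially true for $\tau=0$ as well.

Write $Z_J=\sum_{i\in J}z_i$. In \eqref{eq-var} use \eqref{ineq-I1} for the pairs meeting $J$ and \eqref{ineq-I2} for the other pairs. In view of \eqref{eq-odd} this gives
\[
\frac14\left(1-\frac{Z^2}{n^2}\right)\leq\frac{k+1}{2n^2}\Big(2kZ_J+|J|Z+2k\varepsilon(Z-Z_J)\Big).
\]
Since $4k(k+1)<n^2$ and $|J|\leq k^{1/4}Z$, for large $k$ it follows that
\[
1-Z_J\leq\varepsilon(Z-Z_J)+\frac{|J|Z}{2k}+\frac{Z^2}{n^2}\leq\varepsilon(Z-1)+\varepsilon(1-Z_J)+\frac12k^{-1/2}.
\]
As $\varepsilon\leq\frac12$, the proposition holds with $C_0=40/\kappa$.
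\end{proof}

In the next two sections $\pi_j$ denotes the probability that a random $k$-subset of a $2k$-set contains $j$ given elements. For $1\leq j\leq k/2$,
\begin{align}\label{ineq-pi}
\pi_j=\frac{\binom{2k-j}{k-j}}{\binom{2k}{k}}=\frac{k-j+1}{2k-j+1}\,\pi_{j-1}\geq\frac{\pi_{j-1}}3\geq3^{-j}.
\end{align}

\section{Sharpening the Huang--Rao Theorem}

Here we prove Theorem \ref{thm-main-1}. We begin with families that are close to a star. For them even the average of $k+1$ degrees is small.

\begin{prop}\label{prop-local}
Let $k\geq54$, $n=2k+2$, and let $\hf\subset\binom{[n]}{k}$ be intersecting with $|\hf(\bar u)|\leq\binom{2k-11}{k-11}$. Then every $(k+1)$-set $V\subset[n]\setminus\{u\}$ satisfies
\[
\sum_{v\in V}|\hf(v)|\leq(k+1)\binom{n-2}{k-2}.
\]
\end{prop}

\begin{proof}
Set $X=[n]\setminus\{u\}$ and $R=X\setminus V$, so that $|R|=k$. For $B\in\binom Xk$ and $A\in\binom{X}{k-1}$ we have
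\begin{align}\label{eq-R}
|R\setminus B|=|B\cap V|,\qquad |R\setminus A|=|A\cap V|+1.
\end{align}
Let $\hb=\hf(\bar u)$ and let $\hn$ consist of the $(k-1)$-subsets of $X$ disjoint from some member of $\hb$. For a family $\hg$ put $w(\hg)=\sum_{G\in\hg}|G\cap V|$. Since $\hf(u)\subset\binom{X}{k-1}\setminus\hn$,
\[
\sum_{v\in V}|\hf(v)|=w(\hf(u))+w(\hb)\leq(k+1)\binom{n-2}{k-2}-w(\hn)+w(\hb).
\]
So we must show $w(\hn)\geq w(\hb)$. Let $\hb^+=\{B\in\hb\colon|B\cap V|>5k/6\}$ and $\hb^-=\hb\setminus\hb^+$. The required inequality is the average of
\begin{align}
w(\hn)&\geq\left(1-\frac4k\right)w(\hb^-)+2w(\hb^+),\label{ineq-w1}\\
w(\hn)&\geq\left(1+\frac4k\right)w(\hb^-).\label{ineq-w2}
\end{align}

To prove \eqref{ineq-w1}, let $\hb_s$ and $\hn_s$ be the subfamilies of sets with exactly $s$ elements in $V$. Fix $1\leq s\leq k$. Each $B\in\hb_s$ misses $k+1-s$ elements of $V$ and $s$ elements of $R$. Hence it is disjoint from $\binom s2$ members of $\hn_{k+1-s}$ and from $(k+1-s)s$ members of $\hn_{k-s}$. Conversely, a member of $\hn_{k+1-s}$ is disjoint from at most $\binom{k-s+2}{2}$ members of $\hb_s$, and a member of $\hn_{k-s}$ from at most $(s+1)(k+1-s)$. Counting disjoint pairs and multiplying by the weights, we get
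\[
w(\hn_{k+1-s})\geq\frac{s-1}{k-s+2}\,w(\hb_s),\qquad w(\hn_{k-s})\geq\frac{k-s}{s+1}\,w(\hb_s).
\]
Sum each of these over $s$ and take the average. Then $w(\hn)\geq\sum_{s=1}^k\varphi(s)w(\hb_s)$, where
\[
\varphi(s)=\frac12\left(\frac{s-1}{k-s+2}+\frac{k-s}{s+1}\right)=\frac{(k+1)(k+3)}{2(s+1)(k-s+2)}-1\geq1-\frac4{k+3}.
\]
If $s>5k/6$, then $5s\geq4k+9$ by $k\geq54$, so $\frac{s-1}{k-s+2}\geq4$ and $\varphi(s)\geq2$. As $w(\hb_0)=0$, \eqref{ineq-w1} follows.

To prove \eqref{ineq-w2}, let $\hn^-\subset\hn$ consist of the sets disjoint from some member of $\hb^-$. For $r\in R$ apply Lemma \ref{lem-kk} to $\hb^-(\bar r)$ on the $2k$-set $X\setminus\{r\}$, with $a=k-1$, $b=k$, $j=11$. It gives $|\hn^-(\bar r)|\geq\frac{k}{k-10}|\hb^-(\bar r)|$. Summing over $r$ and using \eqref{eq-R},
\[
\sum_{A\in\hn^-}|R\setminus A|\geq\frac{k}{k-10}\,w(\hb^-).
\]
If $A\in\hn^-$ is disjoint from $B\in\hb^-$, then $|R\setminus A|\geq|R\cap B|\geq k/6$. By \eqref{eq-R} this implies $|A\cap V|\geq(1-\frac6k)|R\setminus A|$. Therefore $w(\hn)\geq\frac{k-6}{k-10}w(\hb^-)$, which yields \eqref{ineq-w2}.
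\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main-1}]
Let $k$ be large. By Lemma \ref{lem-mono} we may assume $n=2k+2$. Suppose that all vertices of $L=[k+2]$ are heavy, and let $R=[n]\setminus L$, so $|R|=k$. A shift $S_{ij}$ with $j\in R$ keeps the vertices of $L$ heavy. Hence we may assume that $\hf$ is $(i,j)$-stable whenever $i<j$ and $j\in R$. Since $|L|=n-k$, \eqref{eq-Y} becomes
\begin{align}\label{eq-Y2}
0<Y:=Y(L)=1-\sum_{r\in R}z_r.
\end{align}

First we bound $\theta$. Here $\beta\geq\frac14$, so \eqref{eq-W} gives $\sum_i(z_i-Z/n)^2\leq1$. Also $Z/n\geq\theta/2$ by \eqref{eq-basic}. Thus \eqref{eq-Y2} and the Cauchy--Schwarz inequality imply
\begin{align}\label{ineq-theta}
\frac{k\theta}{2}-1\leq\sum_{r\in R}\left(\frac Zn-z_r\right)\leq\sqrt k,\quad\mbox{ whence }\theta\leq4k^{-1/2}.
\end{align}

Next consider the intersecting family $\hf'=\hf(\bar n)$ on $[2k+1]$, and denote its parameters by $c',\theta',z_i',Z'$. We have $c=\frac{2k}{k+1}c'$ and $c'\theta'=cz_n$. By stability $z_n$ is the smallest of the $z_i$, so \eqref{eq-Y2} gives
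\begin{align}\label{ineq-Zprime}
Z'-1=(k+1)\theta'=2kz_n\leq2(1-Y)<2.
\end{align}
For $i\in[2k+1]$, stability also shows that $n$ has the smallest degree among the $2k+1$ vertices of $\hf(\bar i)$. Hence $|\hf'(\bar i)|\geq\frac{k+1}{2k+1}|\hf(\bar i)|$, that is, $1-z_i'\geq\frac{2k}{2k+1}(1-z_i)$. It follows that
\begin{align}\label{ineq-compare}
z_i\geq z_i'-\frac1{2k+1}.
\end{align}

Let $J=\{i\in[2k+1]\colon z_i'\geq k^{-1/4}\}$. By \eqref{ineq-Zprime}, $|J|\leq3k^{1/4}<|L|$. If $J$ contained a vertex of $R$, then by stability it would contain all of $L$. Thus $J\subset L$. All terms of the sum $Y(L)$ are positive, so \eqref{ineq-theta}, \eqref{ineq-compare} and Proposition \ref{prop-key} for $\hf'$ give
\[
Y\geq\sum_{i\in J}(z_i-\theta)\geq\sum_{i\in J}z_i'-O(k^{-1/4})\geq1-O\left(\frac1{\log k}\right).
\]
Inserting this in \eqref{ineq-Zprime} we get $Z'-1=O(1/\log k)$. By Lemma \ref{lem-spec} there is a vertex $u$ with $1-z_u'=O(1/\log k)$. Then $u\in J\subset L$, and $1-z_u=O(1/\log k)$ by \eqref{ineq-compare}. For large $k$, \eqref{ineq-pi} now yields
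\[
|\hf(\bar u)|=(1-z_u)\binom{2k}{k-1}\leq3^{-11}\binom{2k}{k}\leq\binom{2k-11}{k-11}.
\]
By Proposition \ref{prop-local} some vertex of $V=L\setminus\{u\}$ is not heavy, a contradiction.
\end{proof}

\section{The case $n=2k+1$}

In this section $k$ is sufficiently large and $n=2k+1$, so that $c=\frac12\binom{2k}{k}$.

\begin{proof}[Proof of the upper bound in Theorem \ref{thm-main-2}]
Let $L$ be the set of heavy vertices of an intersecting family $\hf\subset\binom{[n]}{k}$. Suppose that $|L|=k+1+h$ with $h\geq C_1k/\log k$, where $C_1=\max\{5,4C_0\}$. By \eqref{eq-Y},
\begin{align}\label{ineq-Y3}
0<Y(L)\leq1-h\theta.
\end{align}
In particular $\theta<\frac{\log k}{5k}$, and so $Z=1+(k+1)\theta\leq\log k$. Let $J$ be as in Proposition \ref{prop-key}. Then $|J|\theta\leq k^{1/4}Z\theta\leq k^{-1/2}$. Since $L=\{i\colon z_i>\theta\}$, we have $Y(L)\geq\sum_{i\in J}(z_i-\theta)$. Hence Proposition \ref{prop-key} gives
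\[
h\theta\leq1-Y(L)\leq\frac{C_0(k+1)\theta}{\log k}+2k^{-1/2}\leq\frac{h\theta}2+2k^{-1/2}.
\]
Thus $h\theta\leq4k^{-1/2}$ and $Z-1=O(k^{-1/2}\log k)$. By Lemma \ref{lem-spec} some vertex $u$ satisfies $1-z_u\leq k^{-1/3}$.

Let $\hb=\hf(\bar u)$ and $j=\lfloor\frac14\log k\rfloor$. As $k^{-1/3}\leq3^{-j}$, \eqref{ineq-pi} shows that $|\hb|\leq\binom{2k-j}{k-j}$. By Lemma \ref{lem-kk}, at least $\frac{k}{k-j+1}|\hb|$ of the $(k-1)$-subsets of $[n]\setminus\{u\}$ are missing from $\hf(u)$. Therefore
\[
c\theta=\binom{2k}{k-1}-|\hf(u)|-|\hb|\geq\frac{j-1}{k}|\hb|=\frac{j-1}{k}\,c(1-z_u).
\]
On the other hand $z_u-\theta<Y(L)$, because $|L|\geq2$. By \eqref{ineq-Y3} we conclude that
\[
1-z_u>(h-1)\theta\geq\frac{(h-1)(j-1)}{k}(1-z_u).
\]
But $C_1\geq5$ implies $(h-1)(j-1)>k$ for large $k$, a contradiction.
\end{proof}

Our construction is built from the tribes function of Ben-Or and Linial \cite{BL}. Intersecting families with small influences were used earlier by Kupavskii \cite{Kup} in connection with diversity.

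\begin{proof}[Proof of the lower bound in Theorem \ref{thm-main-2}]
Set $b=\lceil\log_2k\rceil$, $q=\lfloor\frac{6k}{6b-1}\rfloor$ and $m=qb$. Then
\begin{align}\label{ineq-m}
k+1<k+\frac{k}{6b}-b\leq m\leq k+\frac q6\leq2k.
\end{align}
Fix a vertex $u$ and pairwise disjoint $b$-sets $T_1,\ldots,T_q\subset[n]\setminus\{u\}$, called blocks. Let $\hg$ consist of all $G\subset[n]$ having at least two of the following properties:
\begin{center}
(a) $u\in G$;\qquad (b) $G$ contains a block;\qquad (c) $G$ meets every block.
\end{center}
The complement of $G$ has (a), (b), (c) exactly when $G$ fails (a), (c), (b), respectively. So $\hg$ contains exactly one set from each complementary pair. It is also closed under taking supersets, hence intersecting. Let $\hf=\hg\cap\binom{[n]}{k}$. By \eqref{ineq-m} it suffices to show that the $m$ vertices of the blocks are heavy. By symmetry they have a common value $z_i=z$.

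For $i\neq u$ choose a $k$-set $F\subset[n]\setminus\{i\}$ uniformly at random, and let $F'=[n]\setminus(F\cup\{i\})$. Then $z_i$ is the probability that neither $F$ nor $F'$ lies in $\hf$. In this event $F\notin\hg$ and $F\cup\{i\}\in\hg$. This cannot happen if $i$ is in no block, so then $z_i=0$. If $i$ is in a block $T$, it forces $T\setminus\{i\}\subset F$ or $T\setminus\{i\}\subset F'$. By \eqref{ineq-pi},
\begin{align}\label{ineq-z}
z\leq2\pi_{b-1}\leq6\pi_b.
\end{align}

Now choose a $k$-set $F\subset[n]\setminus\{u\}$ uniformly at random and condition on $T_s\subset F$. Any other block is then contained in $F$ with probability at most $2^{-b}$, and disjoint from $F$ with probability at most $(\frac{k}{2k-b})^b\leq2^{1-b}$. Since $3q2^{-b}\leq 6/b\leq\frac12$, with conditional probability at least $\frac12$ the set $F$ meets every block and contains no block other than $T_s$. These events are disjoint for $s=1,\ldots,q$, and each implies $F\in\hf$. Thus
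\begin{align}\label{ineq-zu}
1-z_u=2|\hf(\bar u)|\Big/\binom{2k}{k}\geq q\pi_b.
\end{align}
Finally, $1+(k+1)\theta=Z=z_u+mz$. By \eqref{ineq-m}, \eqref{ineq-z} and \eqref{ineq-zu},
\[
(k+1)(z-\theta)=(1-z_u)-(m-k-1)z\geq\pi_b\big(q-6(m-k-1)\big)>0.
\]
Hence $z>\theta$, as required.
\end{proof}

\section{Proof of Theorem \ref{thm-main-4}}

As in the proof of Theorem \ref{thm-fw} in \cite{FW}, we compare $\hf(u,v)$ with $\hf(\bar u,\bar v)$, starting from the following result. The additional step is to apply Lemma \ref{lem-kk} at the best available scale $j$.

\begin{lem}[{\cite{FWdiv}, see \cite[Corollary 4.2]{FW}}]\label{lem-fw}
Let $n\geq2k\geq6$ and let $u$ be a vertex of maximum degree in an intersecting family $\hf\subset\binom{[n]}{k}$. Then either $d_4(\hf)\leq6\binom{n-3}{k-3}$, or $|\hf(\bar u,v)|<5\binom{n-4}{k-3}$ for all $v\neq u$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm-main-4}]
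The assumption $n\geq7k-11$ implies $6\binom{n-3}{k-3}\leq\binom{n-2}{k-2}$ and
\begin{align}\label{ineq-five}
n-k-a\geq5(k-a)\quad\mbox{ for }a\geq2.
\end{align}
It also implies
\begin{align}\label{ineq-start}
\frac{\binom{n-5}{k-2}}{\binom{n-4}{k-3}}=\frac{(n-k-1)(n-k-2)}{(n-4)(k-2)}\geq\frac{6(6k-13)}{7k-15}\geq5,
\end{align}
since this ratio increases with $n$.

Suppose that \eqref{ineq-ell} fails. Let $u$ have maximum degree and let $V=\{v_1,\ldots,v_\ell\}$ be a set of $\ell$ other vertices whose degrees exceed the right hand side of \eqref{ineq-ell}. Define
\[
x=\max_{v\in V}\left(\binom{n-2}{k-2}-|\hf(u,v)|\right),\qquad y=\max_{v\in V}|\hf(\bar u,\bar v)|.
\]
Assume that the first maximum is attained at $v_1$. From $|\hf(v_1)|=|\hf(u,v_1)|+|\hf(\bar u,v_1)|$ we get $x+\binom{n-\ell-1}{k-\ell}<|\hf(\bar u,v_1)|$. As $d_4(\hf)>\binom{n-2}{k-2}$, Lemma \ref{lem-fw} and \eqref{ineq-start} show that $x<\binom{n-5}{k-2}$.

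A member of $\hf(\bar u)$ through $v_1$ either contains all of $v_2,\ldots,v_i$ or misses one of them. Hence
\begin{align}\label{ineq-xy}
x+\binom{n-\ell-1}{k-\ell}<\binom{n-i-1}{k-i}+(i-1)y\quad\mbox{ for }2\leq i\leq\ell.
\end{align}
The case $i=\ell$ gives $x<(\ell-1)y$, and in particular $y>0$.

Choose $v\in V$ with $|\hf(\bar u,\bar v)|=y$, and let $\hn$ consist of the $(k-2)$-subsets of $[n]\setminus\{u,v\}$ disjoint from some member of $\hf(\bar u,\bar v)$. None of them is in $\hf(u,v)$, so $x\geq|\hn|\geq\binom{n-k-2}{k-2}$. Consequently there is an integer $j$ with $3\leq j\leq k$ and
\begin{align}\label{ineq-scale}
\binom{n-j-3}{k-2}<x\leq\binom{n-j-2}{k-2}.
\end{align}
By Lemma \ref{lem-kk} and \eqref{ineq-five},
\[
\frac xy\geq\frac{\binom{n-j-2}{k-2}}{\binom{n-j-2}{k-j}}=\prod_{a=2}^{j-1}\frac{n-k-a}{k-a}\geq5^{j-2}\geq j+2.
\]
Comparing with $x<(\ell-1)y$ we obtain $j+2<\ell-1\leq k$. So \eqref{ineq-xy} applies with $i=j+2$, and it gives $x<\binom{n-j-3}{k-j-2}+\frac{j+1}{j+2}x$. In other words, $x<(j+2)\binom{n-j-3}{k-j-2}$. However, by \eqref{ineq-scale} and \eqref{ineq-five},
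\[
\frac{x}{\binom{n-j-3}{k-j-2}}>\frac{\binom{n-j-3}{k-2}}{\binom{n-j-3}{k-j-2}}=\prod_{a=2}^{j+1}\frac{n-k-a+1}{k-a}\geq5^j>j+2.
\]
This contradiction completes the proof.
\end{proof}

\section{Concluding remarks}

For large $k$, the maximum number of heavy vertices in an intersecting $k$-graph is exactly $k+1$ if $n\geq2k+2$, and it is $k+\Theta(k/\log k)$ if $n=2k+1$. We have not computed the constant $k_0$ in Theorem \ref{thm-main-1}, and the value produced by our proof is very large.

Besides $(10,4)$, the pair $(n,k)=(12,5)$ is an exception: the $5$-sets containing a line of a Fano plane on $[7]$ give $d_7=125>\binom{10}{3}$. We expect that one more vertex removes all exceptions.

\begin{conj}
For every $k\geq3$ and $n\geq2k+3$, an intersecting family $\hf\subset\binom{[n]}{k}$ satisfies $d_{k+2}(\hf)\leq\binom{n-2}{k-2}$.
\end{conj}

By Theorem \ref{thm-main-1} and Lemma \ref{lem-mono}, only the finitely many cases $n=2k+3$, $k<k_0$ remain to be checked.

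Frankl and Wang \cite{FW} also conjectured that, for some absolute constant $C$ and $n\geq Ckt$, one has $d_{k+2}(\hf)\leq\binom{n-t-1}{k-t-1}$ whenever any two members of $\hf$ share at least $t$ vertices. Our results do not address the case $t\geq2$.

\end{document}
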